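\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Criteria for the symbiotic stabilization of two-component solitons in mismatched optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A binary condensate in the lattices $V_{01}\sin^2kx$ and $V_{02}\cos^2kx$ supports solitons whose second component sits on a potential maximum. Numerical work has indicated that inter-species attraction stabilizes them. We prove criteria for this effect. For bright-bright solitons with atom numbers $N_j$ in long-period lattices, we treat every strength $\beta$ of the attraction: stability changes exactly once if $V_{01}N_1>V_{02}N_2$, and never sets in if $V_{01}N_1<V_{02}N_2$. For any period, any depths and any signs of the self-interactions, the ground state at large $\beta$ is unique up to symmetries. It slides continuously from one sublattice to the other in a parameter window of width of order $\beta^{-4}$. In deep lattices we derive the stability border of weakly coupled gap-bright solitons. We also construct spectrally stable gap-gap solitons with a self-repulsive component on a lattice maximum, a configuration that the earlier numerical search did not find.
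\end{abstract}

\maketitle

\section{Introduction}

A narrow bright soliton in a Bose-Einstein condensate is stable at a minimum of an external potential and unstable at a maximum \cite{Oh}. An optical lattice also supports gap solitons in a repulsive condensate. Their stability is more delicate, because the bands below the chemical potential carry negative energy \cite{PSK}.

In a binary condensate each species acts as an additional potential for the other. Attraction can bind two self-repulsive species into a symbiotic soliton \cite{symb}. In a common lattice, one component can guide the other \cite{OK}, and several families of two-component gap solitons have been found numerically and by approximate methods \cite{gap}. A Gaussian ansatz reduces the relative motion of two bright components to that of masses joined by springs \cite{Sekh}. Related approximations have been applied to spin-dependent pumps \cite{pump}.

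Shi, Law, Kevrekidis and Malomed \cite{Shi} studied two species in lattices of opposite signs. They computed bright-bright (BB) and gap-bright (GB) complexes whose second, self-attractive component sits on a maximum of its lattice. In their examples, sufficiently strong attraction removes the instability, an effect they called symbiotic stabilization. They could not construct a complex with a self-repulsive component in the unstable position, and therefore left gap-gap complexes aside.

The closest rigorous results concern the existence and concentration of solutions. They include semiclassical states in two different potentials \cite{semi}, and planar ground states near the collapse threshold \cite{GLWZ}. For displaced traps, a mass-weighted sum of the two potentials enters the existence conditions \cite{GLWZ,YT}. We know of no proof of symbiotic stabilization in mismatched lattices, and of no criterion for when it occurs.

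The aim of this work is to supply both. Theorem~\ref{thBB} gives the criterion and the threshold for BB complexes. It shows that attraction alone does not suffice: in particular, it never stabilizes the centered complex of two identical species. Theorem~\ref{thGS} determines the ground state at strong attraction, and reveals stable complexes located between the extrema of the lattices. Theorem~\ref{thGB} gives the GB stability border, and Theorem~\ref{thGG} constructs stable gap-gap complexes.

Section II contains the model and the tools. The four theorems are proved in Sec.~III, and their scope is discussed in Sec.~IV.

\section{The model}

We use the scaled Gross-Pitaevskii equations of Ref.~\cite{Shi},
\begin{equation}
i\partial_tU_j=H_jU_j+\sum_{l=1}^2g_{jl}|U_l|^2U_j,\qquad H_j=-\tfrac12\partial_x^2+V_j,
\label{gp}
\end{equation}
with
\[
V_1=V_{01}\sin^2kx,\qquad V_2=V_{02}\cos^2kx,\qquad V_{0j}>0,\qquad g_{12}=g_{21}=-\beta\le0 .
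\]
The flow is globally well posed in $H^1$. It conserves the norms $N_j=\int|U_j|^2$ and the energy
\[
E=\sum_j\int\left(\tfrac12|U_j'|^2+V_j|U_j|^2\right)+\tfrac12\sum_{j,l}g_{jl}\int|U_j|^2|U_l|^2 .
\]
We put $A_j=V_{0j}N_j$. The species are called \emph{identical} if $N_1=N_2$, $g_{11}=g_{22}$ and $V_{01}=V_{02}$. Unlabelled norms and inner products are those of $L^2$.

A \emph{complex} is a solution $U_j=e^{-i\mu_jt}u_j(x)$ with real nonzero $u_j\in H^2$ and $\mu_j$ outside the spectrum of $H_j$. Replacing $u$ by $u+p+iq$ and linearizing gives $\dot p=L_-q$, $\dot q=-L_+p$, where
\[
(L_-f)_j=\Big(H_j-\mu_j+\sum_lg_{jl}u_l^2\Big)f_j,\qquad
(L_+f)_j=(L_-f)_j+2u_j\sum_lg_{jl}u_lf_l .
\]
We call the complex \emph{unstable} if this system has an eigenvalue $\lambda>0$, and \emph{spectrally stable} if its spectrum is imaginary. It is \emph{orbitally stable} if solutions of Eq.~(\ref{gp}) that start $H^1$-close to it stay close for all time, up to the two phases.

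\subsection{Stability tests}

The linearization is a relatively compact perturbation of a skew-adjoint operator. Its spectrum off the imaginary axis therefore consists of eigenvalues, and $|\mathrm{Re}\,\lambda|\le\|L_+-L_-\|$. The operator $L_-$ is invertible on
\[
T=\{f:\ \langle f_1,u_1\rangle=\langle f_2,u_2\rangle=0\}.
\]
Let $\Pi$ be the orthogonal projection on $T$. A number $\lambda\ne0$ is an eigenvalue exactly when $z=-\lambda^2$ is an eigenvalue of the pencil
\begin{equation}
M(z)=\Pi L_+\Pi-zL_-^{-1}\quad\text{on }T,
\end{equation}
that is, when $M(z)$ has a nontrivial kernel.

For a positive complex with each $\mu_j$ below the spectrum of $H_j$, the operator $L_-$ is positive on $T$, and we use the standard energy test \cite{GSS}. The complex is orbitally stable if $L_+$ is coercive on $T$, meaning $\langle L_+f,f\rangle\ge c\|f\|_{H^1}^2$ with $c>0$. It is unstable if $\langle L_+f,f\rangle<0$ for some $f\in T$.

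In a finite gap $L_-$ is indefinite. There we use the following elementary form of the indefinite-metric method \cite{CP}.

\begin{lemma}\label{pencil}
Let $T_\pm$ be the positive and negative spectral subspaces of $L_-$.

(i) If $\pm L_+\ge\delta>0$ as forms on $T_\pm$, then $M(z)$ is invertible for all $z\le0$.

(ii) All eigenvalues of the pencil are real if $M(c)>0$ for some real $c$. The same holds if $M(c)$ is invertible with a one-dimensional negative subspace, and an eigenvector $p_0$ with a real eigenvalue satisfies $\langle M(c)p_0,p_0\rangle<0$.
\end{lemma}

\begin{proof}
(i) The operator $M(z)$ is self-adjoint, and $\langle M(z)(p_++p_-),p_+-p_-\rangle\ge\delta\|p_++p_-\|^2$ for real $p_\pm\in T_\pm$.

(ii) An eigenvector obeys $M(c)p=(z-c)L_-^{-1}p$. If $z$ is not real, self-adjointness gives $\langle L_-^{-1}p,p\rangle=0$ and, in the second case, $\langle L_-^{-1}p,p_0\rangle=0$. So $\langle M(c)p,p\rangle=0$, and $p$ is $M(c)$-orthogonal to $p_0$. In both cases $p$ lies in a subspace on which $M(c)$ is positive, a contradiction.
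\end{proof}

The displacements $e_1=(u_1',0)$ and $e_2=(0,u_2')$ belong to $T$. Differentiating the stationary equations gives
\begin{equation}
(L_+u')_j=-V_j'u_j,\qquad L_+e_2=(-2\beta u_1u_2u_2',\ 2\beta u_1u_2u_1'-V_2'u_2).
\label{deriv}
\end{equation}
Integrating by parts, we obtain for $f=t_1e_1+t_2e_2$
\begin{gather}
\langle L_+f,f\rangle=a_1t_1^2-a_2t_2^2+\kappa(t_1-t_2)^2,\label{spring}\\
a_j=k^2V_{0j}\int u_j^2\cos2kx,\qquad \kappa=\frac\beta2\int(u_1^2)'(u_2^2)'.\nonumber
\end{gather}
This is an exact counterpart of the spring picture of Ref.~\cite{Sekh}. For all parameter values, a complex covered by the energy test and having $a_2>0$ is thus unstable unless
\begin{equation}
a_1>a_2\qquad\text{and}\qquad\kappa\ge\frac{a_1a_2}{a_1-a_2}.
\label{necessary}
\end{equation}

\subsection{Solitons without the lattices}

Fix $N_1,N_2>0$ and a symmetric matrix $b$ with nonnegative entries. A \emph{free soliton} is a pair of even positive $H^1$ functions $Q_j$, nonincreasing for $x>0$, with norms $N_j$, such that for some constants $\omega_j$
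\begin{equation}
-\tfrac12Q_j''+\omega_jQ_j=W_jQ_j,\qquad W_j=\sum_lb_{jl}\rho_l,\qquad\rho_l=Q_l^2 .
\label{free}
\end{equation}
Let $b^\infty$ be the matrix with $b_{11}=b_{22}=0$ and $b_{12}=1$. Sets of energy minimizers for such systems are studied in Ref.~\cite{NW}, and the integrable case is classified in Ref.~\cite{GLW}. We need nondegeneracy at every coupling. The next lemma serves only as a tool, and we claim no priority for it.

\begin{lemma}\label{lfree}
Let $b_{11}b_{22}>0$ or $b=b^\infty$.

(i) There is exactly one free soliton, and it depends continuously on $b$. It satisfies $\omega_j>0$ and $\omega_j\ge b_{jj}^2N_j^2/8$.

(ii) Its operator $L_+$ is coercive on the even functions in $T$. It is also coercive on the odd functions orthogonal to $Q'$ if $b_{12}>0$, or to both $(Q_1',0)$ and $(0,Q_2')$ if $b_{12}=0$.

(iii) For $b=b^\infty$, every nonnegative minimizing sequence of $\mathcal E_0(w)=\frac12\|w'\|^2-\int w_1^2w_2^2$ at the given norms converges to $Q$ in $H^1$, up to translations.
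\end{lemma}

\begin{proof}
\emph{Shape.} Consider any free soliton. If $\omega_j\le0$, then $Q_j$ is concave on the line, which is impossible. So $Q_j$ decays exponentially, and $r_j=-Q_j'/Q_j$ tends to $\sqrt{2\omega_j}$. Equation~(\ref{free}) gives $(\rho_jr_j')'=2\rho_jW_j'$. Hence, for $x\ge0$,
\[
\rho_jr_j'=2\int_x^\infty\rho_j|W_j'|>0,\qquad r_j'\ge b_{jj}\rho_j .
\]
It follows that $Q_j''(0)<0$, that $r_j$ is positive and increasing for $x>0$, and that $\sqrt{2\omega_j}\ge b_{jj}N_j/2$.

\emph{Odd perturbations.} Write $f_j=Q_j'\zeta_j$. Since $L_+Q'=0$,
\[
\langle L_+f,f\rangle=\frac12\sum_j\int Q_j'^2\zeta_j'^2+\frac{b_{12}}2\int\rho_1'\rho_2'(\zeta_1-\zeta_2)^2 .
\]
This form is nonnegative and vanishes only on the span of the vectors listed in (ii). The essential spectrum is positive, so coercivity follows.

\emph{Even perturbations.} Write $f_j=Q_j\theta_j$ with $\int\rho_j\theta_j=0$. Then $\langle L_+f,f\rangle=D(\theta,\theta)-B(\theta,\theta)$, where
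\[
D(\theta,\tilde\theta)=\frac12\sum_j\int\rho_j\theta_j'\tilde\theta_j',\qquad
B(\theta,\tilde\theta)=2\sum_{j,l}b_{jl}\int\rho_j\theta_j\,\rho_l\tilde\theta_l .
\]
Here $D(\theta,\theta)=\langle L_-f,f\rangle$ is coercive on $T$, and $B$ is compact. It suffices to show that $\Lambda=\sup B/D<1$. We may assume $\Lambda>0$, so the supremum is attained.

Call $\theta$ monotone if both components are nonincreasing for $x>0$. We claim that $B(\theta,\tilde\theta)\ge0$ for monotone arguments. The functions $F=\rho_j\theta_j$ and $G=\rho_l\tilde\theta_l$ have zero integral. On the half-line they pass from nonnegative to nonpositive values at points $x_F$ and $x_G$, say with $x_F\le x_G$. Since $G$ is nonincreasing on $[0,x_G]$, we have $F\,[G-G(x_F)]\ge0$ everywhere. Thus $\int FG\ge0$, which proves the claim.

Split the derivative of a maximizer into its positive and negative parts. This writes it as $\theta^+-\theta^-$, with $\theta^\pm$ monotone and of zero weighted mean. Both are admissible by Hardy's inequality for the exponentially decaying weights $\rho_j$. The sum $\theta^++\theta^-$ has the same $D$ and no smaller $B$. So there is a monotone maximizer $\theta$.

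Now take the dilation $d_j=Q_j(\frac12-xr_j)$, which lies in $T$. Scaling Eq.~(\ref{free}) gives $(L_+d)_j=(W_j-2\omega_j)Q_j$. Testing the Euler-Lagrange equation $B(\theta,\cdot)=\Lambda D(\theta,\cdot)$ on the dilation yields
\[
(1-\Lambda)\,D(\theta,\tfrac12-xr)=\sum_j\int W_j\rho_j\theta_j .
\]
The factor $D(\theta,\frac12-xr)$ is positive because $xr_j$ is strictly increasing for $x>0$. The right side is positive because $W_j$ is strictly decreasing there, while $\rho_j\theta_j$ has zero integral and changes sign only from plus to minus. Hence $\Lambda<1$, and (ii) holds for every free soliton.

\emph{Uniqueness.} By (ii) and the implicit function theorem, every free soliton has a unique even continuation to nearby $b$ at fixed norms. The continuation stays positive and decreasing. On a compact interval this follows from $C^2$-closeness, and outside it from $\omega_j-W_j>0$ and decay.

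On the convex set $b_{11},b_{22}>0$, $b_{12}\ge0$, the free solitons over any compact set of matrices form a compact set. Indeed, the virial identity $\|Q'\|^2=\frac12\sum_j\int W_j\rho_j$ and the inequality $\|Q_j\|_\infty^2\le\|Q_j\|\|Q_j'\|$ bound them in $H^1$. Also $b_{jj}^2N_j^2/8\le\omega_j\le\|W_j\|_\infty$, and $\rho_j\le N_j/(2|x|)$ then gives uniform exponential decay. Their number is therefore constant, and it equals one at $b_{12}=0$. At $b^\infty$ there is at most one, since two would continue into the convex set.

\emph{Minimization.} Let $e(N_1,N_2)<0$ be the infimum in (iii). Rescaling the amplitudes gives $e(sN_1,tN_2)\ge st\,e(N_1,N_2)$ for $s,t\in[0,1]$. Since $st+(1-s)(1-t)<1$ unless $s=t\in\{0,1\}$, the infimum is strictly subadditive. Concentration-compactness \cite{CL} makes minimizing sequences relatively compact up to translations.

The symmetric decreasing rearrangement of a minimizer is a minimizer, hence a free soliton. This gives existence at $b^\infty$. Since $Q_j'\neq0$ for $x\ne0$, equality in the P\'olya-Szeg\H{o} inequality \cite{BZ} makes each component of a nonnegative minimizer a translate of $Q_j$. The interaction term forces the two translations to agree.
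\end{proof}

\section{Results: stabilization thresholds and new soliton complexes}

\subsection{Bright-bright complexes}

We follow the complex in $\beta$ at fixed atom numbers. Without lattices or coupling, the densities and the overlap of their gradients are
\[
\rho_j^0=\frac{|g_{jj}|N_j^2}{4}\sech^2\frac{|g_{jj}|N_jx}{2},\qquad I=\int(\rho_1^0)'(\rho_2^0)'>0 .
\]

\begin{theorem}\label{thBB}
Fix $N_j>0$, $g_{jj}<0$ and $V_{0j}>0$, with $V_{02}<g_{22}^2N_2^2/8$. For all sufficiently small $k$ there is a continuous family, defined for all $\beta\in[0,\infty)$, of even positive complexes with norms $N_j$. Each component has a single maximum, at $x=0$.

(a) If $A_1>A_2$, there is $\beta_c>0$ such that the complex is unstable for $0\le\beta<\beta_c$ and orbitally stable for every $\beta>\beta_c$. The threshold is
\begin{equation}
\beta_c=\frac{2k^2A_1A_2}{I\,(A_1-A_2)}+O(k^4).
\label{betac}
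\end{equation}

(b) If $A_1<A_2$, or if the species are identical, the complex is unstable for every $\beta\ge0$.
\end{theorem}

The bound on $V_{02}$ says that the uncoupled second soliton has $\mu_2<0$ in the limit $k\to0$. It keeps $\mu_2$ below the Bloch bands.

\begin{proof}
\emph{Existence for all $\beta$.} Put $\gamma=1+\beta$, $y=\gamma x$ and $u_j=\sqrt\gamma\,w_j(y)$. The stationary equations become Eq.~(\ref{free}) with $b=-g/\gamma$ and the additional potentials
\[
P_1=\gamma^{-2}V_{01}\sin^2(ky/\gamma),\qquad P_2=-\gamma^{-2}V_{02}\sin^2(ky/\gamma).
\]
A constant has been absorbed in the second frequency. With $\varepsilon=k^2/\gamma^4$, we have $|P_j|\le C\varepsilon y^2$ and $|P_j'|\le C\varepsilon|y|$.

The matrices $b$, together with their limit $b^\infty$, form a compact set. Let $Q,\omega$ be the corresponding free solitons, and let $L^b$ be their operators $L_+$. Lemma~\ref{lfree}(i) and the bound on $V_{02}$ give $\omega_j+P_j\ge\delta>0$, uniformly in $\beta$ and $k$.

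The coercivity in Lemma~\ref{lfree}(ii) persists for $L^b+P$ at small $k$. To see this, let $k_n\to0$, $b_n\to b$, and let $f_n\rightharpoonup f$ be $H^1$-unit vectors in the relevant subspace. The $P_n$ are bounded and tend to zero locally, and the remaining potentials decay. Hence
\[
\langle(L^{b_n}+P_n)f_n,f_n\rangle\ge\langle L^bf,f\rangle+\min(\tfrac12,\delta)\|f_n-f\|_{H^1}^2+o(1),
\]
and the right side is bounded away from zero. For even functions the resulting bound is uniform in $\beta\ge0$. For odd functions it holds at $\beta=0$, and uniformly in $\beta\ge\beta_0$ for any fixed $\beta_0>0$.

The stationary equations and the two norm constraints thus have a uniformly invertible derivative at $(Q,\omega)$ in the even sector. The residual is $\|PQ\|=O(\varepsilon)$. The contraction principle gives a locally unique even solution, continuous in $\beta$, with
\begin{equation}
\|w-Q\|_{H^2}=O(\varepsilon)
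\label{close}
\end{equation}
and frequencies $\omega_j+O(\varepsilon)$. In particular $\mu_j<0$. As in Lemma~\ref{lfree}, each $w_j$ is positive and decreasing for $y>0$, and it decays exponentially, uniformly in the parameters. By Eq.~(\ref{close}), $L_+$ is coercive on the even part of $T$. Only odd perturbations remain.

\emph{Part (b).} In the scaled variables, Eqs.~(\ref{deriv}) and (\ref{spring}) give $\|L_+w'\|=O(\varepsilon)$ and
\begin{equation}
\langle L_+w',w'\rangle=\varepsilon\int(V_{01}w_1^2-V_{02}w_2^2)\cos\frac{2ky}\gamma=\varepsilon\,[A_1-A_2+O(k^2)].
\label{cm}
\end{equation}
This is negative for all $\beta$ if $A_1<A_2$.

For identical species, $Q_1=Q_2$ by uniqueness. We may subtract $1$ from the cosine in Eq.~(\ref{cm}), and Eq.~(\ref{close}) then gives $\langle L_+w',w'\rangle=O(k^2\varepsilon^2)$. For $f=w'+t\varepsilon\,(yQ_1,0)$ we obtain
\[
\varepsilon^{-2}\langle L_+f,f\rangle\le-4tV_{01}\int y^2Q_1^2+Ct^2+O(k^2).
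\]
This is negative for a small fixed $t>0$ and small $k$, uniformly in $\beta$.

\emph{Part (a), $\beta\ge\beta_0$.} Minimize $\langle L_+(w'+f),w'+f\rangle$ over odd $f\perp Q'$. By coercivity, this lowers the value (\ref{cm}) by $O(\|L_+w'\|^2)=O(\varepsilon^2)$. The minimum is positive for small $k$, so the complex is stable.

\emph{Part (a), $\beta\le\beta_0$.} Return to the original variables and allow complex $\beta$ with $|\beta|\le\beta_0$, taking all pairings to be bilinear. Put $\tau=|\beta|+k^2$. For small $\beta_0$, the same contraction around the uncoupled free soliton gives a solution analytic in $\beta$, at distance $O(\tau)$ from that soliton. It agrees with our family for $\beta\ge0$. It decays uniformly, by the comparison principle applied to $|u_j|$. Hence
\[
a_j=k^2A_j+O(k^4),\quad\kappa=\tfrac12\beta I+O(\tau^2),\quad\|L_+u'\|=O(k^2),\quad\|L_+e_2\|=O(\tau).
\]
Eliminate the odd subspace of codimension two from Lemma~\ref{lfree}(ii), on which the compression of $L_+$ is uniformly invertible. By Eq.~(\ref{spring}), the Schur complement in the basis $u',e_2$ is
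\[
S=\begin{pmatrix}k^2(A_1-A_2)+O(k^4)&-k^2A_2+O(k^2\tau)\\-k^2A_2+O(k^2\tau)&\frac12\beta I-k^2A_2+O(\tau^2)\end{pmatrix}.
\]
Therefore
\[
k^{-2}\det S=\tfrac12\beta I(A_1-A_2)-k^2A_1A_2+O(\tau^2).
\]
Choose first $\beta_0$ and then $k$ small. By Rouch\'e's theorem, $\det S$ has exactly one zero in the disc, and this zero is simple. It is real by conjugation symmetry, and it satisfies Eq.~(\ref{betac}). For real $\beta$ we have $S_{11}>0$. So $S$ is indefinite below $\beta_c$ and positive definite above it, and the energy test completes the proof.
\end{proof}

The example of Ref.~\cite{Shi} has $k=\pi/5$, $V_{0j}=1$, $g_{jj}=-1$, $\mu_1=-3$ and $\mu_2=-1$. The corresponding sech profiles have $N_1=2\sqrt6>N_2=4$ and $I\approx55$. With these profiles, equality in Eq.~(\ref{necessary}) gives $\beta\approx0.22$, and the cruder leading term of Eq.~(\ref{betac}) gives $0.31$. The threshold computed there, at fixed chemical potentials, is $0.19$. This comparison is only indicative, since we have not estimated how small $k$ must be.

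\subsection{Ground states at strong attraction}

We now drop all restrictions on the lattices and on the signs of $g_{11}$ and $g_{22}$. Let $Q$ be the free soliton for $b^\infty$. For large $\beta$, Lemma~\ref{lfree}(ii) continues it to an even solution $Q^\beta$ of Eq.~(\ref{free}) with $b=-g/\beta$ and the same norms. These solutions decay exponentially, uniformly in $\beta$. Put $(v_1,v_2)=(V_{01},-V_{02})$ and $\phi_j=v_jyQ_j$, and define
\begin{align}
\Delta&=\sum_jv_j\int(Q_j^\beta)^2\cos\frac{2ky}{\beta}\,dy=A_1-A_2+O(\beta^{-2}),\nonumber\\
\chi&=\max\left\{2\langle\phi,f\rangle-\langle L^{b^\infty}f,f\rangle:\ f\text{ odd},\ f\perp Q'\right\},\qquad
\xi=\frac{\beta^4\Delta}{4k^2\chi}.
\label{xi}
\end{align}
The number $\chi$ measures the polarizability of the complex. It is positive because the components of $\phi$ have opposite signs, so $\phi$ is not a multiple of $Q'$.

\begin{theorem}\label{thGS}
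Fix $k,N_1,N_2,\delta>0$ and real $g_{11},g_{22}$, and let $(V_{01},V_{02})$ range over a compact subset of $(0,\infty)^2$. For all sufficiently large $\beta$, the energy has a minimizer at the given norms. It is orbitally stable, and unique up to phases, reflection and lattice translations. It has the form $u_j=\sqrt\beta\,w_j(\beta(x-X))$, with $w\to Q$ in $H^1$ as $\beta\to\infty$. The center $X\in[0,\pi/(2k)]$ depends continuously on the depths, and
\begin{equation}
\begin{cases}X=0,&\xi\ge1+\delta,\\ |\cos2kX-\xi|\le\delta,&|\xi|\le1,\\ X=\pi/(2k),&\xi\le-1-\delta.\end{cases}
\label{slide}
\end{equation}
For identical species, $X=\pi/(4k)$ exactly. An even complex of this form centered at $x=0$ exists for all $\xi$. It is the ground state if $\xi\ge1+\delta$, and it is unstable if $\xi\le1-\delta$.
\end{theorem}

\begin{proof}
\emph{Reduction to the position.} Put $\vartheta=2kX$. Up to a constant, $\beta^{-2}E$ equals
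\begin{equation}
\mathcal E_0(w)+\frac1{2\beta}\sum_jg_{jj}\int w_j^4+\sum_j\int P_jw_j^2,\qquad
P_j=-\frac{v_j}{2\beta^2}\cos\Big(\vartheta+\frac{2ky}\beta\Big).
\label{scaled}
\end{equation}
Taking moduli does not raise the energy. Near-minimizers are bounded in $H^1$ by the Gagliardo-Nirenberg inequality, and on bounded sets the functional differs from $\mathcal E_0$ by $O(\beta^{-1})$. By Lemma~\ref{lfree}(iii), all nonnegative near-minimizers are close to translates of $Q$. We fix $X$ uniquely by requiring that $w$ be close to $Q$ and $\langle w,Q'\rangle=0$.

Consider the slice defined by this condition and the two norms. By Lemma~\ref{lfree}(ii), for any small real bounded $P$ the functional (\ref{scaled}) has a unique critical point $w_P$ on the slice near $Q$, and it is a nondegenerate minimum. Both $w_P$ and the critical value $F(P)$ extend analytically to small complex $P\in L^\infty$.

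Let $G$ be the inverse of the free operator $L_+$ at $Q^\beta$, compressed to the tangent space of the slice. The implicit function theorem gives
\[
w_P=Q^\beta-GPQ^\beta+O(\|P\|_\infty\|PQ^\beta\|).
\]
Integrating $dF(tP)/dt=\langle Pw_{tP},w_{tP}\rangle$, with bilinear pairings, we obtain
\begin{equation}
F(P)=F(0)+\langle PQ^\beta,Q^\beta\rangle-\langle PQ^\beta,GPQ^\beta\rangle+O(\|P\|_\infty\|PQ^\beta\|^2).
\label{F}
\end{equation}

\emph{Convexity in $\cos\vartheta$.} Adding a constant to $P_j$ changes $F$ by that constant times $N_j$. In the last two terms of Eq.~(\ref{F}) we may therefore replace $P_j$ by
\[
P_j(y)-P_j(0)=k\beta^{-3}v_jy\sin\vartheta+O(\beta^{-4}y^2).
\]
Uniformly in the strip $|\mathrm{Im}\,\vartheta|\le1$, this gives
\[
F=\text{const}-\tfrac12\beta^{-2}\Delta\cos\vartheta-k^2\chi\beta^{-6}\sin^2\vartheta+o(\beta^{-6}).
\]
The function $F$ is $2\pi$-periodic in $\vartheta$, and it is even by reflection symmetry. It is thus analytic in $c=\cos\vartheta$ inside a fixed ellipse surrounding $[-1,1]$, where
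\begin{equation}
F=\text{const}+k^2\chi\beta^{-6}\left[(c-\xi)^2+R(c)\right],\qquad\sup|R|\to0 .
\end{equation}
Cauchy's estimates give $R\to0$ in $C^2[-1,1]$. So $F$ is strictly convex in $c$. Its minimum on $[-1,1]$ is unique, depends continuously on the depths, and obeys Eq.~(\ref{slide}). For identical species, exchanging the components shows that $F$ is even in $c$, so the minimum is at $c=0$.

\emph{Stability.} By coercivity on the slice, the moduli of any minimizing sequence converge, along a subsequence and up to lattice translations, to one of these minimizers. The minimizers are positive, so equality in $\||U_j|'\|\le\|U_j'\|$ forces constant phases. The ground states therefore form a discrete set of phase orbits, and minimizing sequences approach this set in $H^1$. The Cazenave-Lions argument \cite{CL} gives the orbital stability of each orbit.

At $\vartheta=0$ the function $w_P$ is even by uniqueness. The multiplier of the odd constraint then vanishes, so $w_P$ gives an exact positive complex with $\mu_j<0$. If $\xi\le1-\delta$, then $F_{\vartheta\vartheta}(0)=-F_c(1)<0$. The tangent to the curve of states parametrized by $X$ is then a negative direction of $L_+$ in $T$, and the complex is unstable.
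\end{proof}

When $A_1\ne A_2$, the criterion of Theorem~\ref{thBB} thus holds at strong attraction in every lattice. Near the balance $A_1=A_2$ the net force on the complex almost cancels. The two lattices still pull its components apart, and the energy gained from this polarization is largest where they are steepest. The competition between the two effects carries the ground state across half a period as $V_{01}$ crosses an interval of length of order $\beta^{-4}$.

For $g_{22}>0$ and $A_1>A_2$, the ground state has a self-repulsive component on a maximum of its lattice. Its chemical potentials, however, lie below all bands. We turn next to finite gaps.

\subsection{Gap-bright complexes}

Let $g_{11}>0$. Rescaling length, time and amplitude, we set
\[
g_{11}=1,\qquad k=h,\qquad V_{01}=1/(2h^2).
\]
In the original units $h^4=k^2/(2V_{01})$, so small $h$ means a deep lattice. As $h\to0$, the first band of $H_1$ shrinks to $\frac12$ and the second to $\frac32$ \cite{DLMF}. We fix
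\[
\mu_1=\tfrac12+\nu_1,\qquad0<\nu_1<\tfrac12,
\]
in the lower half of the first gap.

Let $H_0=\frac12(-\partial_x^2+x^2)$, and let $\Phi_0>0$ be the minimizer of $\langle(H_0-\mu_1)f,f\rangle+\frac12\int f^4$. It solves $H_0\Phi_0+\Phi_0^3=\mu_1\Phi_0$ and has Gaussian decay. By rearrangement, it is even and nonincreasing for $x>0$. Since $(H_0+3\Phi_0^2-\mu_1)(-\Phi_0')=x\Phi_0$, the strong maximum principle and Hopf's lemma give $\Phi_0'<0$ for $x>0$ and $\Phi_0''(0)<0$.

\begin{lemma}\label{lgap}
For small $h$, the equation $H_1\Phi+\Phi^3=\mu_1\Phi$ has an even solution with $\|\Phi-\Phi_0\|_{H^1}=O(h^2)$. Its scalar operator $L_+$ is invertible. The nonzero spectrum of its operator $L_-$ lies within $o(1)$ of $\{-\nu_1\}\cup[1-\nu_1,\infty)$. Moreover, $\|\Phi^2f\|=o(1)\|f\|$ on $T_-$.
\end{lemma}

\begin{proof}
Suppose that potentials $K_h$ converge uniformly to a decaying potential $K_0$, that $\|f_h\|=1$, and that $(H_1+K_h-m)f_h\to0$. Then $f_h$ is bounded in $H^1$, and any weak limit $f$ solves $(H_0+K_0-m)f=0$. If $f=0$, local compactness gives $K_hf_h\to0$. In that case $(H_1-m)f_h\to0$, so $m\in\{\frac12\}\cup[\frac32,\infty)$.

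Take first $K_h=3\Phi_0^2$ and $m=\mu_1$. Since $H_0+3\Phi_0^2>\mu_1$, no such sequence exists, and $H_1+3\Phi_0^2-\mu_1$ is uniformly invertible. Its inverse is uniformly bounded from $L^2$ to $H^1$, because $V_1\ge0$. The residual of $\Phi_0$ is $O(h^2)$, as $|V_1-x^2/2|\le h^2x^4/6$. The contraction principle gives $\Phi$ and the invertibility of $L_+$.

Take next $K_h=\Phi^2$, $f_h\perp\Phi$ and $m<\frac32$. The only eigenfunction of $H_0+\Phi_0^2$ below $\frac32$ is $\Phi_0$, so $f=0$. Hence $m=\frac12$ and $\Phi^2f_h\to0$. The first conclusion locates the spectrum. The second then applies to any unit vectors in $T_-$.
\end{proof}

Let $g_{22}<0$ and $\mu_2=-\eta^2/2$. The uncoupled bright soliton is $Q_2=\eta|g_{22}|^{-1/2}\sech\eta x$. The overlap $J=\int(\Phi^2)'(Q_2^2)'$ is positive for small $h$, since $\Phi\to\Phi_0$ in $H^1$.

\begin{theorem}\label{thGB}
Let $|\mu_2|>\nu_1$, and fix $h$ sufficiently small. For small $\beta$ and $V_{02}$ there is a unique even complex near $(\Phi,Q_2)$ with chemical potentials $\mu_1,\mu_2$. In this range it is unstable for $\beta<\beta_c(V_{02})$ and spectrally stable for $\beta\ge\beta_c(V_{02})$. The border is analytic, and
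\begin{equation}
\beta_c(V_{02})=\frac{4\pi k^3}{|g_{22}|\,J\sinh(\pi k/\eta)}\,V_{02}+O(V_{02}^2).
\label{gb}
\end{equation}
\end{theorem}

\begin{proof}
Put $\tau=|\beta|+|V_{02}|$, and fix $c$ with $\nu_1<\sqrt c<\min(1-\nu_1,|\mu_2|)$. At $\tau=0$ the pencil splits into two scalar blocks.

In the first block $L_+=L_-+2\Phi^2$. By Lemma~\ref{lgap}, the hypothesis of Lemma~\ref{pencil}(i) holds, and $M(c)\ge L_--cL_-^{-1}$ is uniformly positive.

For the second block we use the absence of internal modes of the cubic bright soliton \cite{Kaup}. Precisely, $L_-^{1/2}L_+L_-^{1/2}$ on $Q_2^\perp$ has spectrum $\{0\}\cup[\mu_2^2,\infty)$, and zero is simple.

Thus, at $\tau=0$, the full operator $M(z)$ is invertible for $z<0$, and $M(0)$ has an isolated one-dimensional kernel spanned by $e_2$. Also $M(c)$ is invertible with one negative direction.

The operator $L_+$ is invertible on even functions, so the complex exists and is analytic in $(\beta,V_{02})$. The operators $L_\pm$ change by bounded operators of norm $O(\tau)$. The kernel of $L_-$ stays two-dimensional, so $\Pi$ and $L_-^{-1}\Pi$ are analytic too. Extended by the identity on that kernel, $M(z)$ therefore changes by a small bounded operator for bounded $z$. In particular $M(c)$ keeps its index.

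Negative eigenvalues obey $|z|\le\|L_+-L_-\|^2$. For small $\tau$ they can therefore occur only near $z=0$. There we take the Schur complement on $e_2$. By Eq.~(\ref{deriv}), $\|M(z)e_2\|=O(\tau+|z|)$. The identity $L_-(xQ_2)=-Q_2'$ at $\tau=0$ gives $\langle L_-^{-1}e_2,e_2\rangle=N_2/2+O(\tau)$. By Eq.~(\ref{spring}), the eigenvalue condition is the analytic equation
\[
\kappa-a_2-\tfrac12N_2z+O\big((\tau+|z|)^2\big)=0 .
\]
It has exactly one small root, which is real:
\[
z_0=\frac1{N_2}\left[\beta J-2k^2V_{02}\int Q_2^2\cos2kx\right]+O(\tau^2).
\]
Its eigenvector $p_0$ is close to $e_2$, so $\langle M(c)p_0,p_0\rangle$ is close to $-cN_2/2<0$. By Lemma~\ref{pencil}(ii), all eigenvalues of the pencil are real.

The complex is therefore spectrally stable exactly when $z_0\ge0$. Since $\partial_\beta z_0>0$, the border is an analytic curve. The integral above equals $2\pi k/[|g_{22}|\sinh(\pi k/\eta)]$, which gives Eq.~(\ref{gb}).
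\end{proof}

Equation~(\ref{gb}) is the weak-coupling counterpart of the nearly linear GB border observed in Ref.~\cite{Shi}.

\subsection{Gap-gap complexes}

Finally, we let both species be self-repulsive and both chemical potentials lie in the first finite gap. The second component is created as a mode guided by the first, an idea used for a common lattice in Ref.~\cite{OK}.

\begin{theorem}\label{thGG}
Let $V_{01}=V_{02}=1/(2h^2)$, $k=h$, $g_{11}=1$, $g_{22}>0$ and $0<\nu_1,\nu_2<\frac12$. For each sufficiently small $h$ there is an attraction
\[
\beta=[1+o(1)]\,V_{02}/\Phi_0(0)^2
\]
at which Eq.~(\ref{gp}) has a family of spectrally stable even complexes, parametrized by small $s>0$:
\[
u_1=\Phi+O(s^2),\quad u_2=s\psi+O(s^3),\quad\mu_1=\tfrac12+\nu_1,\quad\mu_2=\tfrac12+\nu_2+O(h)+O(s^2).
\]
The range of $s$ and the estimates in $s$ depend on $h$. The function $\psi$ is normalized, and $\psi^2$ converges weakly to $\delta(x)$ as $h\to0$. The second component is thus concentrated at a maximum of $V_2$.
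\end{theorem}

\begin{proof}
\emph{The central well.} Write $\beta=\alpha/h^2$, with $\alpha$ near $\alpha_0=1/[2\Phi_0(0)^2]$. Then
\[
H:=H_2-\beta\Phi^2=-\tfrac12\partial_x^2+h^{-2}Z,\qquad Z=\tfrac12\cos^2hx-\alpha\Phi^2 .
\]
Let $H_D$ be this operator on $(-\ell,\ell)$, where $\ell=\pi/(4h)$, with Dirichlet conditions.

By Lemma~\ref{lgap} and the equation for $\Phi$, the even function $Z$ converges in $C^2_{\rm loc}$ to $\frac12-\alpha\Phi_0^2$. The limit has a unique, nondegenerate minimum at $0$, with value near zero. Outside a large fixed interval, $Z\ge\frac15$ as long as $|x|\le\ell$. Hence $Z(x)-Z(0)\ge c\min(x^2,1)$ on $(-\ell,\ell)$.

After the substitution $x=\sqrt h\,t$, the harmonic approximation \cite{Simon} gives the two lowest eigenvalues of $H_D$:
\[
m_n=h^{-2}Z(0)+h^{-1}\left[(n+\tfrac12)\sqrt{Z''(0)}+o(1)\right],\qquad n=0,1 .
\]
The ground state $\psi_D$ concentrates at $0$ on the scale $\sqrt h$. By continuity we can choose $\alpha=\alpha_0+o(1)$ so that $m_0=\frac12+\nu_2$. Then $m_1\to\infty$.

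\emph{The full lattice.} For $|x|\ge\ell/4$, Lemma~\ref{lgap} gives $\Phi=O(h^2)$, so $H-H_2=O(h^2)$ there. Let $\zeta$ be a cutoff on the scale $\ell$, equal to $1$ for $|x|\le\ell/2$ and to $0$ for $|x|\ge3\ell/4$.

Suppose that $\|f\|=1$ and $\|(H-m)f\|\le h$, with $m\le2$. Since $Z\ge0$ for $\ell/4\le|x|\le\ell$, the local energy estimate bounds $f'$ in $L^2$ on the support of $\zeta'$. As $\zeta'=O(h)$, we obtain
\begin{equation}
(H_D-m)\zeta f=O(h),\qquad(H_2-m)(1-\zeta)f=O(h).
\label{split}
\end{equation}
One of the two pieces has norm at least $\frac12$. So the spectrum of $H$ below $2$ lies within $O(h)$ of $m_0$ or of the spectrum of $H_2$. The latter equals the spectrum of $H_1$.

The same local estimate gives $(H-m_0)\zeta\psi_D=O(h)$. Since $m_0$ lies in a gap of the essential spectrum, $H$ has an eigenvalue $m_*=m_0+O(h)$. By Eq.~(\ref{split}), every normalized eigenfunction with eigenvalue near $m_0$ is within $O(h)$ of a multiple of $\psi_D$. Orthogonality shows that there is only one such eigenfunction $\psi$. It is even and concentrates at $0$. The spectrum of $H-m_*$ on $\psi^\perp$ lies within $o(1)$ of $\{-\nu_2\}\cup[1-\nu_2,\infty)$.

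\emph{The nonlinear family.} Fix $h$, and write $u_2=s\varphi$ with $\|\varphi\|=1$. At $s=0$, the equations for $(u_1,\varphi,\mu_2)$ have the solution $(\Phi,\psi,m_*)$. Their derivative is block triangular. It is invertible by Lemma~\ref{lgap} and because $m_*$ is simple and isolated. The implicit function theorem, with parameter $s^2$, gives the family.

For small $s$, the kernel of $L_-$ is spanned by $(u_1,0)$ and $(0,\varphi)$. Since $\nu_j<\frac12$, the rest of its spectrum lies in $[-\frac12+\delta,-\delta]\cup[\frac12+\delta,\infty)$, with $\delta>0$ independent of small $h$. Also
\[
L_+-L_-=\mathrm{diag}(2\Phi^2,0)+O(s).
\]
Hence $M(\frac14)\ge L_--\frac14L_-^{-1}-O(s)>0$. By the last statement of Lemma~\ref{lgap}, $\pm L_+$ is uniformly positive on $T_\pm$. Lemma~\ref{pencil} now shows that every eigenvalue of the pencil is real and positive.
\end{proof}

\section{Conclusion}

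Symbiotic stabilization of bright-bright complexes is decided by the comparison of $V_{01}N_1$ with $V_{02}N_2$. We have proved this at all couplings in long-period lattices, and at strong coupling in arbitrary lattices. Near the balance of the two products, the strongly bound ground state leaves the extrema of the lattices, and for identical species it rests at an inflection point. In deep lattices we have obtained the gap-bright border and spectrally stable gap-gap complexes. The absence of the latter in Ref.~\cite{Shi} is therefore not due to an obstruction in the model.

Condition (\ref{necessary}) is exact, but the four theorems concern asymptotic regimes whose constants we have not estimated. They do not certify the particular parameter values of Ref.~\cite{Shi}. In finite gaps we have proved spectral stability only, for weak coupling in the gap-bright case and for a weak second component in the gap-gap case. The nonlinear stability of these states, and the two-dimensional problem proposed in Ref.~\cite{Shi}, are left for future work.

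\end{document}
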